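\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}{Setting}

\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}

\title{Patching over Laurent Covers and the Local-Global Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 14G22, 14G12, 11E08}

\begin{document}

\begin{abstract}
We give a short proof of Mehmeti's local-global principle for varieties with a strongly transitive action of a connected rational linear algebraic group, over the function field of a curve over a complete ultrametric field. We patch only along covers of the form $\{|f|\leqslant 1\}\cup\{|f|\geqslant 1\}$, and conclude by Tate's reduction to such covers. The proof treats all value groups at once, and needs no structure theory of analytic curves and no model theory.

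\medskip
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte du principe local-global de Mehmeti sur le corps des fonctions d'une courbe d\'efinie sur un corps ultram\'etrique complet. Elle repose sur les recouvrements de Laurent, et n'utilise ni la structure des courbes analytiques ni la th\'eorie des mod\`eles.
\end{abstract}

\maketitle

\section*{Introduction}

Patching builds an object over a curve out of objects over smaller pieces. It rests on a factorization, in the manner of Cartan's lemma, of the group element that compares two pieces on their overlap. Harbater and Hartmann \cite{HH} set up the method over fields. With Krashen \cite{HHK}, they proved factorization for rational groups, and deduced a local-global principle for function fields of curves over complete discretely valued fields. Mehmeti \cite{Meh} carried the method over to Berkovich curves and obtained the principle for every complete ultrametric base field. Her theorem has since served as an input to work on sums of squares, definability of valuations and torsion forms; see \cite{BDGMZ}, \cite{BDD} and \cite{AB}.

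This paper gives a short proof of Mehmeti's theorem. One definition is needed to state it.

\begin{defn*}[\cite{HHK}, \cite{Meh}]
An action of a linear algebraic group $G$ on a variety $X$ over a field $K$ is \emph{strongly transitive} when $X(L)$ consists of at most one $G(L)$-orbit for every field $L\supseteq K$.
\end{defn*}

\begin{thm*}
Let $F$ be the function field of a normal irreducible projective curve over a complete non-trivially valued ultrametric field $k$. Write $C$ for the Berkovich analytification of this curve, $\M$ for its sheaf of meromorphic functions, and $V(F)$ for the set of non-trivial rank $1$ valuations of $F$ whose restriction to $k$ is the given one or the trivial one. If a connected rational linear algebraic group over $F$ acts strongly transitively on an $F$-variety $X$, then:
\begin{itemize}
\item (Theorem \ref{main}) $X(F)\neq\emptyset\iff X(\M_x)\neq\emptyset$ for all $x\in C$;
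\item (Corollary \ref{completions}) $X(F)\neq\emptyset\iff X(F_v)\neq\emptyset$ for all $v\in V(F)$, where $F_v$ is the completion of $F$ at $v$.
\end{itemize}
\end{thm*}

These are Theorem 3.11 and Corollary 3.18(2) of \cite{Meh}, except that the second is stated there for $F$ perfect or $X$ smooth, an assumption that turns out to be unnecessary. We prove the affinoid versions of \cite{Meh} at the same time, and without the condition $\sqrt{|k^\times|}\neq\mathbb{R}_{>0}$ imposed on them there.

The only earlier proof in this generality that we know of is the one in \cite{Meh}; its relative version \cite{Meh2} follows the same plan. In \cite{Meh} the patches meet in points of type 3, so that the ring of functions on each component of an overlap is a complete field. Most of the work goes into arranging this. Open covers are refined to \emph{nice covers} with parity functions, using the structure theory of analytic curves \cite{Duc}. Factorization over such covers is proved on the projective line and transferred by Weil restriction. Further arguments lead from strict affinoid curves to arbitrary ones, and then to projective curves. Finally, points of type 3 do not exist when $\sqrt{|k^\times|}=\mathbb{R}_{>0}$, and this case is reached by a model-theoretic descent.

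None of these steps occurs below. We allow the overlap to be large, namely of the form $\{|f|=1\}$. Functions on it are Laurent series in $f$, so one approximates them by truncating and decomposes them by separating positive from negative powers. The obstacle is that the element to be factored is only meromorphic, while these operations take place in a Banach algebra. It is removed by the observation on which the paper rests (Lemma \ref{poles}): \emph{replacing $f$ by $f\,q(f)$, for a suitable polynomial $q$, refines the cover and expels the poles from the overlap}. One can then patch along one function at a time, and the shape of the pieces never has to be examined.

The other ideas are borrowed. The reduction to Laurent covers comes from Tate's proof of acyclicity \cite{Tate}, and its combination with approximation on the overlap from Kiehl's theorem on coherent sheaves \cite{Kiehl}; see \cite[8.2.2, 9.4.3]{BGR} and, for an axiomatic form, \cite[Section 2.4]{KL}. Translation into a rational chart, successive approximation in that chart, and the passage from factorization to rational points are due to Harbater, Hartmann and Krashen \cite[Sections 2 and 3]{HHK}. The passage from $\M_x$ to its completion follows \cite[Lemma 3.16]{Meh}.

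Section 1 proves the factorization theorem for a cover defined by one function. Section 2 reduces arbitrary covers to these. Section 3 combines the two to obtain the local-global principles.

\vspace{0.3cm}
\noindent\textbf{Conventions.} The field $k$ is complete, ultrametric and non-trivially valued, and $\sqrt{|k^\times|}$ is the divisible closure of its value group. Analytic spaces are those of Berkovich. Affinoid domains may be non-strict, disconnected or empty. A point is \emph{rigid} if its residue field is finite over $k$. Norms are ultrametric, and finite products carry the max norm. A \emph{variety} is a separated scheme of finite type over a field. A connected algebraic group is \emph{rational} if it has a non-empty open subscheme isomorphic to an open subscheme of an affine space; it is then geometrically integral.

\section{Patching along One Function}

In this section we show that a group element given on $\{|f|=1\}$ factors after a modification of $f$. The following notation is kept for the whole paper.

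\begin{set}\label{setting}
Let $C$ be a normal irreducible $k$-analytic curve, projective or affinoid. Put $F=\M(C)$; this is the function field of the underlying algebraic curve in the first case, and $\operatorname{Frac}\OO(C)$ in the second. Let $G$ be a connected rational linear algebraic group over $F$, with a strongly transitive action on an $F$-variety $X$. By a \emph{domain} of $C$ we mean an affinoid domain of $C$, or $C$ itself.
\end{set}

We use two groups of foundational facts.

\begin{itemize}
\item[(A)] An affinoid domain $V$ of $C$ is normal of pure dimension $1$. Hence $\M(V)$, the total ring of fractions of $\OO(V)$, is a finite product of fields, one for each connected component, and a non-zero-divisor of $\OO(V)$ has finitely many zeros, all rigid. Restriction between affinoid domains is flat on $\OO$, so it extends to $\M$. The field $\M_x=\operatorname{Frac}\OO_x$ is the filtered union of the fields $\M(V)$, for $V$ a connected affinoid neighborhood of $x$. See \cite[Sections 2.2, 2.3]{Ber90}, \cite[Section 1]{Duc07} and \cite[Th\'eor\`eme 3.4]{Duc09}.
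\item[(B)] Coherent sheaves on a domain $Y$, and their morphisms, glue along finite affinoid covers. They form a category equivalent to that of coherent sheaves on $\operatorname{Spec}\OO(Y)$ if $Y$ is affinoid (Kiehl), and on the algebraic curve if $Y$ is projective (GAGA). See \cite[Sections 1.2, 1.3]{Ber93} and \cite[Section 3.4]{Ber90}.
\end{itemize}

It is a standard consequence that meromorphic points glue. We include the argument, as $X$ need not be affine.

\begin{lm}\label{glue}
Let a domain $Y$ be the union of two affinoid domains $Y_1,Y_2$. If $x_1\in X(\M(Y_1))$ and $x_2\in X(\M(Y_2))$ agree over $Y_1\cap Y_2$, they come from an element of $X(\M(Y))$.
\end{lm}

\begin{proof}
The group plays no role here. We may assume that $Y$ is connected and non-empty. Take first $X=\mathbb{A}^1_F$. By flatness, the two ideals $\{a\in\OO(Y_i): ax_i\in\OO(Y_i)\}$ generate the same ideal of $\OO(Y_1\cap Y_2)$. They define a non-zero coherent ideal $\mathcal{I}$ on $Y$, and multiplication by the $x_i$ defines a morphism $\mathcal{I}\to\OO_Y$. Both are algebraic by (B). At the generic point, the morphism is multiplication by an element of the field $\M(Y)$, which is the unique one restricting to $x_1$ and $x_2$. The case of any affine $X$ follows by taking coordinates.

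In general, each connected component of $Y_1$ or $Y_2$ determines a point of the scheme $X$, and components that meet determine the same point. As $Y$ is connected, only one point occurs, and we replace $X$ by an affine neighborhood of it.
\end{proof}

\begin{defn}
A \emph{cut} of a domain $Y$ is an element $f\in\OO(Y)$ if $Y$ is affinoid, and an element $f\in F$ transcendental over $k$ if $Y=C$ is projective. To a cut we attach the subsets
\[
Y_1=\{|f|\leqslant 1\},\qquad Y_2=\{|f|\geqslant 1\},\qquad Y_0=Y_1\cap Y_2=\{|f|=1\}
\]
of $Y$, with $|f|=\infty$ at poles. A second cut $f'$, with subsets $Y_i'$, \emph{refines} $f$ if $Y_1'\subseteq Y_1$ and $Y_2'\subseteq Y_2$.
\end{defn}

The $Y_i$ are affinoid domains; in the projective case this is because $f\colon C\to\mathbb{P}^{1,\mathrm{an}}_k$ is finite. The factorization theorem reads as follows.

\begin{thm}\label{factor}
Let $f$ be a cut of a domain $Y$, and let $g\in G(\M(Y_0))$. There exist a cut $f'$ refining $f$ and elements $g_i\in G(\M(Y_i'))$, $i=1,2$, such that $g=g_1g_2$ in $G(\M(Y_0'))$.
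\end{thm}

Its proof takes three lemmas. The first one disposes of poles.

\begin{lm}\label{poles}
Given a cut $f$ of $Y$ and finitely many elements of $\M(Y_0)$, there is a cut $f'$ refining $f$ such that their restrictions to $Y_0'$ lie in $\OO(Y_0')$.
\end{lm}

\begin{proof}
Let the non-zero-divisor $h\in\OO(Y_0)$ be a common denominator. Its zeros $z$ are rigid and finite in number. Let $q\in k[T]$ be the product of the monic minimal polynomials of the values $f(z)$, and consider the cut
\[
f'=f\,q(f).
\]
All roots of $q$ have absolute value $1$. Hence $|f'|=|f|<1$ wherever $|f|<1$, and $|f'|=|f|^{1+\deg q}>1$ wherever $|f|>1$. This says that $f'$ refines $f$. Since $f'$ vanishes at each $z$, the function $h$ has no zero on $Y_0'$, so it is invertible in $\OO(Y_0')$.
\end{proof}

For example, on the projective line with $f=T$, a pole at $1$ leads to $f'=T(T-1)$. This removes the open disc $\{|T-1|<1\}$ from $Y_2$ and leaves $Y_1$ unchanged.

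If $V\supseteq Y_0$ is a domain, we say that an element of $\M(Y_0)$ \emph{extends to} $V$ when it lies in the image of $\M(V)$. The extension is allowed to have poles.

\begin{lm}\label{laurent}
Let $f$ be a cut of $Y$, and put $B=\OO(Y_0)$.
\begin{enumerate}
\item The elements of $B$ that extend to $Y$ are dense in $B$.
\item There are Banach $k$-spaces $E_i$ and bounded linear maps $\lambda_i\colon E_i\to B$, $i=1,2$, such that $B=\lambda_1(E_1)+\lambda_2(E_2)$ and every element of $\lambda_i(E_i)$ extends to $Y_i$.
\end{enumerate}
\end{lm}

\begin{proof}
If $Y$ is affinoid, put $\Lambda=\OO(Y)$. Then $B=\Lambda\{T,T^{-1}\}/(T-f)$. If $Y$ is projective, put $\Lambda=k$, and let $A\subseteq F$ be the ring of functions regular away from the zeros and poles of $f$. It is finite over $k[T,T^{-1}]$ via $T\mapsto f$, and $B=A\otimes_{k[T,T^{-1}]}k\{T,T^{-1}\}$. In both cases there are $e_1,\dots,e_d\in B$ that extend to $Y$ and make the bounded linear map
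\[
\Lambda\{T,T^{-1}\}^d\longrightarrow B,\qquad (s_j)_j\longmapsto\sum_j s_j(f)\,e_j
\]
surjective. Laurent polynomials are dense in $\Lambda\{T,T^{-1}\}$, which gives (1). (To extend $f^{-1}$, take $0$ on any component of $Y$ where $f$ vanishes identically.) For (2), restrict the map to $E_1=\Lambda\{T\}^d$ and $E_2=\Lambda\{T^{-1}\}^d$: the series $s_j(f)$ then converge on $Y_1$ and on $Y_2$ respectively.
\end{proof}

The third lemma is a case of Graves' surjective mapping theorem \cite{Gra}, with the usual proof. It plays the part of \cite[Theorem 2.5]{HHK} and \cite[Lemma 1.9]{Meh}; compare also \cite[Section 1]{Meh2}. The letters $u,v$ stand for $n$-tuples.

\begin{lm}\label{newton}
Let $B$ be a commutative Banach $k$-algebra, and let $\lambda_i\colon E_i\to B$ be bounded linear maps of Banach spaces with $B=\lambda_1(E_1)+\lambda_2(E_2)$. Let
\begin{equation}\label{delta}
\delta(u,v)=u-v+\frac{N(u,v)}{Q(u,v)},
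\end{equation}
where $Q\in B[u,v]$ has constant term $1$ and $N\in B[u,v]^n$ has no terms of degree less than $2$. Then every sufficiently small $w\in B^n$ equals $\delta(u,v)$ for some $u\in\lambda_1(E_1)^n$ and $v\in\lambda_2(E_2)^n$ with $Q(u,v)\in B^\times$.
\end{lm}

\begin{proof}
Composing with $\lambda_1$ and $\lambda_2$, regard $\ell=u-v$, $N$ and $Q$ as functions on $E=E_1^n\oplus E_2^n$. The bounded linear map $\ell\colon E\to B^n$ is onto. By the open mapping theorem, there is $c>0$ such that every $w\in B^n$ has a preimage of norm at most $c\|w\|$.

On the ball $\|z\|\leqslant r$ of $E$, as $r\to0$, we have $Q=1+O(r)$, so that $Q^{-1}$ exists and has norm and Lipschitz constant $O(1)$. The function $N$ has norm $O(r^2)$ and Lipschitz constant $O(r)$. We can therefore fix $r>0$ such that $\rho=N/Q$ is defined and $(2c)^{-1}$-Lipschitz on this ball.

Let $\|w\|\leqslant r/c$ and $z_0=0$. Given $z_j$, put $w_j=w-\ell(z_j)-\rho(z_j)$, and choose $z_{j+1}$ with
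\[
\ell(z_{j+1}-z_j)=w_j,\qquad \|z_{j+1}-z_j\|\leqslant c\|w_j\|.
\]
Then $w_{j+1}=\rho(z_j)-\rho(z_{j+1})$, and by induction $\|z_j\|\leqslant r$ and $\|w_j\|\leqslant 2^{-j}r/c$. So the $z_j$ converge to a point $z$ of the ball, and $\ell(z)+\rho(z)=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
We may assume that $Y_0\neq\emptyset$. Identify a non-empty open subscheme $\Omega$ of $G$ with an open subscheme of $\mathbb{A}^n_F$. It has an $F$-point because $F$ is infinite, so after translations we may assume that it contains the identity, with coordinates $0$. In these coordinates, $\delta(u,v)=uv^{-1}$ is a morphism to $\Omega$ on some open set $\{Q\neq0\}\subseteq\Omega\times\Omega$, where $Q\in F[u,v]$ and $Q(0,0)=1$. Its linear part is $u-v$, since $\delta(u,0)=u$ and $\delta(u,u)=0$. After replacing $Q$ by a power, $\delta$ thus has the form \eqref{delta}, with coefficients in $F$.

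Let $\Omega'=\{u: Q(u,u)\neq0\}$, a non-empty open subset of $\Omega$. For each of the finitely many field factors $L$ of $\M(Y_0)$, the set $\Omega_L\cap g^{-1}\Omega'_L$ is a non-empty open subset of $\mathbb{A}^n_L$, because $G_L$ is irreducible. The fields $L$ embed in a common extension of $F$, over which $F^n$ is Zariski dense in affine space. These open sets therefore contain a common point $\gamma\in\Omega(F)$. Put
\[
a=g\gamma\in\Omega'(\M(Y_0)).
\]
By Lemma \ref{poles}, after refining the cut we may assume that the coordinates of $a$, the element $Q(a,a)^{-1}$, and the coefficients of $N$ and $Q$ all lie in $B=\OO(Y_0)$. The cut is fixed from now on.

For $b\in B^n$ near $a$, the element $Q(a,b)$ is a unit of $B$, and $\delta(a,b)$ tends to $\delta(a,a)=0$ as $b$ tends to $a$. By Lemma \ref{laurent}(1), we can choose $b$ with coordinates extending to $Y$, and so near $a$ that Lemma \ref{newton} applies to $w=\delta(a,b)$ and the maps of Lemma \ref{laurent}(2). We obtain $u,v\in B^n$, with coordinates extending to $Y_1$ and $Y_2$ respectively, such that $Q(u,v)\in B^\times$ and $\delta(u,v)=\delta(a,b)$. Thus $a,b,u,v$ lie in $\Omega(\M(Y_0))$ and $ab^{-1}=uv^{-1}$, that is,
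\[
g=u\cdot(v^{-1}b\gamma^{-1})\quad\text{in } G(\M(Y_0)).
\]

It remains to note that a point of $\Omega(\M(Y_0))$ whose coordinates extend to $Y_i$ comes from $\Omega(\M(Y_i))$. On a component of $Y_i$ that meets $Y_0$, the extended tuple lies in $\Omega$, as this can be tested after a field extension. On the other components we replace it by $0$. Hence $u$ comes from $G(\M(Y_1))$, and $v^{-1}b\gamma^{-1}$ from $G(\M(Y_2))$.
\end{proof}

\section{Laurent Covers}

We now show that cuts suffice to pass from local to global. This is Tate's reduction, which is particularly short for covers by neighborhoods.

\begin{prop}\label{tate}
Let $\mathcal{P}$ be a set of domains of $C$ such that:
\begin{enumerate}
\item every point of $C$ has a neighborhood that belongs to $\mathcal{P}$;
\item a domain contained in a member of $\mathcal{P}$ belongs to $\mathcal{P}$;
\item if a domain $Y$ has a cut with $Y_1,Y_2\in\mathcal{P}$, then $Y\in\mathcal{P}$.
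\end{enumerate}
Then $C\in\mathcal{P}$.
\end{prop}

\begin{proof}
It is enough to show that every affinoid domain $Y$ belongs to $\mathcal{P}$: when $C$ is projective, we then apply (3) to any cut of $C$.

By (1) and the definition of the topology of $Y$, each $y\in Y$ strictly satisfies a finite system of inequalities $|\varphi|\leqslant r$ or $|\varphi|\geqslant r$, with $\varphi\in\OO(Y)$ and $r>0$, whose solution set lies in a member of $\mathcal{P}$. The group $\sqrt{|k^\times|}$ is dense in $\mathbb{R}_{>0}$. Moving each $r$ slightly towards $|\varphi(y)|$, we may thus assume that $r^m=|c|$ for some $m\geqslant1$ and $c\in k^\times$. Replacing $\varphi$ by $\varphi^m/c$, we may assume that $r=1$. By compactness, we can select finitely many of these systems so that every point of $Y$ strictly satisfies one of them. Let $f_1,\dots,f_s$ be the functions that occur in them.

Call \emph{cell of level $j$} an affinoid domain of $Y$ obtained by imposing, for each $i\leqslant j$, one of the conditions $|f_i|\leqslant1$ and $|f_i|\geqslant1$. Take a non-empty cell of level $s$, a point of it, and a selected system that this point satisfies strictly. The inequalities of that system must be among those defining the cell. By (2), all cells of level $s$ therefore belong to $\mathcal{P}$. The function $f_j$ cuts each cell of level $j-1$ into two cells of level $j$. By (3) and descending induction, the cell $Y$ of level $0$ belongs to $\mathcal{P}$.
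\end{proof}

\section{The Local-Global Principles}

We first combine the two preceding sections, and then pass to completions.

\begin{thm}\label{main}
In Setting \ref{setting},
\[
X(F)\neq\emptyset\iff X(\M_x)\neq\emptyset\ \text{ for all } x\in C.
\]
\end{thm}

\begin{proof}
The direct implication holds because $F\subseteq\M_x$. For the converse, we apply Proposition \ref{tate} to the set $\mathcal{P}$ of domains $Y$ with $X(\M(Y))\neq\emptyset$. Condition (1) follows from (A), since $X$ is of finite type, and condition (2) holds by restriction.

For (3), take a cut of $Y$ and points $x_i\in X(\M(Y_i))$, $i=1,2$. As $\M(Y_0)$ is a finite product of fields, strong transitivity provides $g\in G(\M(Y_0))$ with $x_1=gx_2$ over $Y_0$. By Theorem \ref{factor}, after refining the cut we have $g=g_1g_2$ with $g_i\in G(\M(Y_i))$. The points $g_1^{-1}x_1$ and $g_2x_2$ then agree over $Y_0$, so $Y\in\mathcal{P}$ by Lemma \ref{glue}.
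\end{proof}

To treat completions we need one more foundational fact.

\begin{itemize}
\item[(C)] If $x\in C$ is rigid, $\OO_x$ is a Henselian discrete valuation ring. Otherwise $\OO_x$ is a field, Henselian for the absolute value given by $x$. See \cite[Theorems 2.1.5, 2.3.3 and Proposition 2.4.3]{Ber93}.
\end{itemize}

In both cases $\M_x$ carries a non-trivial Henselian valuation of rank $1$. Write $v_x$ for its restriction to $F$. If $x$ is not rigid, $v_x$ extends the valuation of $k$. If $x$ is rigid, $v_x$ is trivial on $k$, and it is non-trivial because some non-zero element of $F$ vanishes at $x$. So $v_x\in V(F)$, where $V(F)$ is defined as in the introduction.

The next lemma is classical; the proof is that of \cite[Lemma 3.16]{Meh}.

\begin{lm}\label{hensel}
Let $K$ be a field with a non-trivial Henselian valuation of rank $1$, and let $Z$ be a smooth $K$-variety. If $Z(\widehat{K})\neq\emptyset$, then $Z(K)\neq\emptyset$.
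\end{lm}

\begin{proof}
Shrinking $Z$ around a $\widehat{K}$-point, we may assume that there is an \'etale morphism $p\colon Z\to\mathbb{A}^d_K$. By the inverse function theorem, $p(Z(\widehat{K}))$ is open in $\widehat{K}^d$, so it contains some $t\in K^d$. The finite \'etale $K$-scheme $p^{-1}(t)$ then has a $\widehat{K}$-point. This point is defined over $K$, because a Henselian field of rank $1$ is separably closed in its completion, by Krasner's lemma.
\end{proof}

The group action supplies the smoothness that this lemma requires.

\begin{lm}\label{smooth}
If $X$ has a point over a separable extension $L/F$, not necessarily algebraic, then $X_{\mathrm{red}}$ is smooth.
\end{lm}

\begin{proof}
The orbit map $G_L\to X_L\to X$ of this point is surjective, by strong transitivity. As $G_L$ is integral, so is $X_{\mathrm{red}}$, and its function field embeds in that of $G_L$. The latter is purely transcendental over $L$, hence separable over $F$. It follows that $(X_{\mathrm{red}})_{\overline{F}}$ is reduced, so it equals $(X_{\overline{F}})_{\mathrm{red}}$ and has a smooth closed point. The group $G(\overline{F})$ acts on this scheme by automorphisms, transitively on closed points. All closed points are therefore smooth.
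\end{proof}

\begin{cor}\label{completions}
In Setting \ref{setting}, suppose that $C$ is projective, or that $F$ is perfect, or that $X$ is smooth. The following are equivalent:
\begin{enumerate}
\item $X(F)\neq\emptyset$;
\item $X(F_v)\neq\emptyset$ for all $v\in V(F)$;
\item $X(F_{v_x})\neq\emptyset$ for all $x\in C$.
\end{enumerate}
\end{cor}

\begin{proof}
Only (3)$\Rightarrow$(1) needs an argument. Assume (3), so that $X$ is non-empty. If $F$ is perfect or $X$ is smooth, then $X$ has a point over a separable closure of $F$. If $C$ is projective, take a rigid point $x$. The extension $F_{v_x}/F$ is separable, because the local rings of an algebraic curve are excellent \cite[7.8.3]{EGA}, and $X$ has a point over it. In every case $X_{\mathrm{red}}$ is smooth, by Lemma \ref{smooth}.

Now let $x$ be any point of $C$. The field $F_{v_x}$ embeds in the completion of $\M_x$, and $X$ and $X_{\mathrm{red}}$ have the same points over fields. Lemma \ref{hensel} gives $X(\M_x)\neq\emptyset$, and Theorem \ref{main} gives (1).
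\end{proof}

\begin{rem}
The variants stated in \cite{Meh} follow at once.
\begin{enumerate}
\item If $X(\M(U))\neq\emptyset$ for all $U$ in an open cover of $C$, then $X(F)\neq\emptyset$, since $\M(U)$ maps to $\M_x$ for $x\in U$.
\item For affinoid $C$, \cite[Corollary 3.18(1)]{Meh} keeps, among the valuations trivial on $k$, only those whose ring contains $\OO(C)$. The $v_x$ with $x$ rigid have this property, so Corollary \ref{completions} covers that statement.
\item For a projective curve over a trivially valued field, Theorem \ref{main} is a tautology: the trivial absolute value on $F$ defines a point $x$ with $F\subseteq\M_x\subseteq\mathcal{H}(x)=F$.
\item Suppose that $\operatorname{char}F\neq2$, and let $q$ be a regular quadratic form over $F$ of dimension at least $3$. The group $SO(q)$ is connected and rational, and it acts strongly transitively on the smooth projective quadric of $q$ \cite[proof of Theorem 4.2]{HHK}. Hence $q$ is isotropic over $F$ as soon as it is isotropic over every $\M_x$, or over every $F_{v_x}$.
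\end{enumerate}
\end{rem}

\end{document}
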